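\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prp}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\esp}{\mathbb{E}}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\ent}{\operatorname{Ent}}
\newcommand{\Beta}{\operatorname{Beta}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{Sharp Efron-Stein inequalities for order statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note compares the fluctuations of the $k^{\text{th}}$ largest value of a
sample of size $n$ with those of the adjacent spacing. When the hazard rate is
non-decreasing, we prove an exponential Efron-Stein inequality with constant
$1+k(n-k)/(n+1)$. This constant is optimal for every $k$ and $n$, and the
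inequality implies that of Boucheron and Thomas. We then ask whether the hazard
rate assumption is needed. For the maximum it is not, but for the median both
inequalities may fail without it by an exponential factor. For arbitrary
sampling distributions we prove instead a two-sided $L^p$ inequality that is
optimal up to a universal factor for all $k$, $n$ and $p$. It yields a Bernstein
inequality that only requires an exponential moment of the spacing. We also
find the best constant in the distribution-free variance bound to within one
unit. The main tool is a sharp entropy contraction inequality for monotone
functions of consecutive order statistics.
\end{abstract}
\maketitle

\section{Introduction}

This note determines how much an order statistic can fluctuate, given the size
of the gap that separates it from the next one. Unless stated otherwise,
$X_1,\ldots,X_n$ is an independent sample from a distribution function $F$,
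sorted as $X_{(1)}\geq\ldots\geq X_{(n)}$, the rank $k$ satisfies $1\leq k<n$,
and $\Delta_k=X_{(k)}-X_{(k+1)}$ is the $k^{\text{th}}$ spacing. For an
integrable random variable $X$, we write
$\Lambda_X(\lambda)=\log\esp e^{\lambda(X-\esp X)}\in[0,\infty]$.

The Efron-Stein inequality gives $\var[X_{(k)}]\leq k\,\esp\Delta_k^2$.
Boucheron and Thomas \cite[Theorem 2.9]{BT12} found an exponential counterpart.
If $F$ has non-decreasing hazard rate $h$, then for $k\leq n/2$ and
$\lambda\geq0$,
\begin{equation}\label{eq:BT}
\Lambda_{X_{(k)}}(\lambda)\leq
\frac{\lambda k}{2}\,\esp\left[\Delta_k\big(e^{\lambda\Delta_k}-1\big)\right].
\end{equation}
Their theorem also bounds the variance by $\frac2k\esp[h(X_{(k+1)})^{-2}]$.
Zhang and Ong \cite{ZO21} extended \eqref{eq:BT} to all $k<n$, with the same
constant. Further bounds in terms of hazard rates appear in \cite{BT15,Tan17}.
For arbitrary $F$, the general moment inequalities of \cite{BBLM05} bound the
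upper deviations of $X_{(k)}$ in $L^p$ by a multiple of
$\sqrt{pk}\,\|\Delta_k\|_p$. This grows too fast with $p$ to give exponential
tails, even for exponential samples.

Two questions are left open by these works: what is the right form of
\eqref{eq:BT}, and what remains true without any assumption on $F$? The answers
involve the constant
\begin{displaymath}
C_{k,n}=1+\frac{k(n-k)}{n+1}=\frac{(k+1)(n-k+1)}{n+1}\,.
\end{displaymath}

In Section~\ref{sec:entropy}, we keep the scheme of \cite{BT12}, which combines
R\'enyi's representation, an association inequality and Herbst's argument. We
replace the general-purpose modified logarithmic Sobolev inequality used there
by an inequality specific to order statistics (Proposition~\ref{prp:entropy}).
This leads to Theorem~\ref{thm:main}. Under non-decreasing hazard rate it
implies
\begin{displaymath}
\Lambda_{X_{(k)}}(\lambda)\leq C_{k,n}\,\Lambda_{\Delta_k}(\lambda)
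\qquad(\lambda\geq0),
\end{displaymath}
so that the right tail of $X_{(k)}$ obeys the Chernoff bounds of a sum of
$C_{k,n}$ independent centered spacings. It also implies \eqref{eq:BT} with
$C_{k,n}/2$ in place of $k$.

In Section~\ref{sec:assessment}, we check that the constant of
Theorem~\ref{thm:main} is optimal for every $k$ and $n$, and we show that
\eqref{eq:BT} is false for general $F$.

In Section~\ref{sec:arbitrary}, we drop all assumptions on $F$. For the maximum,
\eqref{eq:BT} survives, even for non-identically distributed variables
(Proposition~\ref{prp:max}). For every rank and every $p\geq1$, the best constant
comparing $\|X_{(k)}-\esp X_{(k)}\|_p$ with $\|\Delta_k\|_p$ is of order
$1+\sqrt{k(n-k)/(np)}$ (Theorem~\ref{thm:moments}). The factor $\sqrt p$ thus
belongs in the denominator, and a two-sided Bernstein inequality follows.
Finally, the factor $k$ in the variance bound may be replaced by $(C_{k,n}+1)/2$
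(Theorem~\ref{thm:variance}).

\section{Entropy and spacings}\label{sec:entropy}

We set $m=n-k$, $\tau(x)=e^x-1-x$, and we denote the quantile function by
$F^\leftarrow$. The following representation is classical (see
\cite{dHF06,BT12}).

\begin{thm}\textsf{(R\'enyi's representation.)}\label{thm:renyi}
Let $E_1,\ldots,E_n$ be independent standard exponential random variables,
$Y_i=\sum_{j=i}^nE_j/j$, and $g(y)=F^\leftarrow(1-e^{-y})$ for $y>0$. Then
$(X_{(1)},\ldots,X_{(n)})$ is distributed as $(g(Y_1),\ldots,g(Y_n))$.
\end{thm}

We always take $X_{(i)}=g(Y_i)$. An absolutely continuous $F$ has non-decreasing
hazard rate $h=F'/(1-F)$ exactly when $g$ is concave, and then $g'=1/h\circ g$
almost everywhere \cite{BT12}.

The variables $V=e^{-Y_k}$ and $W=e^{-Y_{k+1}}$ are distributed as the
$k^{\text{th}}$ and $(k+1)^{\text{th}}$ smallest points of a uniform sample.
Hence $V\sim\Beta(k,m+1)$, $W\sim\Beta(k+1,m)$, and
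\begin{equation}\label{eq:beta}
V=WR,\qquad 1-W=(1-V)R',
\end{equation}
where $R\sim\Beta(k,1)$ is independent of $W$ and $R'\sim\Beta(m,1)$ is
independent of $V$. We write $Kf(w)=\esp f(wR)$, so that
$Kf(W)=\esp[f(V)\mid W]$.

For $X\geq0$, let $\ent[X]=\esp[X\log X]-\esp X\log\esp X$. If $X$ is integrable
and bounded above, let $H(X)=\ent[e^X]/\esp e^X$. The derivative of
$\Lambda_X(s)/s$ is $H(sX)/s^2$, which gives Herbst's formula
\begin{equation}\label{eq:herbst}
\Lambda_X(\lambda)=\lambda\int_0^\lambda\frac{H(sX)}{s^2}\,\dd s
\qquad(\lambda>0).
\end{equation}
We also use Chebyshev's association inequality: two monotone functions of the
same real random variable have non-negative covariance if they vary in the same
direction, and non-positive covariance otherwise.

\begin{prp}\textsf{(Entropy contraction.)}\label{prp:entropy}
If $f\colon(0,1)\to[0,\infty)$ is bounded and non-increasing, then
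\begin{displaymath}
\ent[Kf(W)]\leq\frac{km}{(k+1)(m+1)}\,\ent[f(V)]\,.
\end{displaymath}
Equivalently, $\ent[f(V)]\leq C_{k,n}\,\esp\big[\ent[f(V)\mid W]\big]$.
\end{prp}

The analogous statement for variances is the formula of Sz\'ekely and M\'ori
\cite{SM85} for the maximal correlation of two order statistics. To reach
entropies, we compare Fisher informations and integrate along a semigroup. This
device goes back to Stam \cite{Sta59}; see also \cite{Cou16}.

\begin{proof}
The two statements are equivalent because
\begin{displaymath}
\ent[f(V)]=\ent[Kf(W)]+\esp\big[\ent[f(V)\mid W]\big]
\quad\text{and}\quad 1-\tfrac{km}{(k+1)(m+1)}=\tfrac1{C_{k,n}}\,.
\end{displaymath}
The Bernstein polynomials of $f$ are non-negative, non-increasing and uniformly
bounded, and they converge to $f$ at its continuity points. After adding a small
constant, we may therefore assume that $f$ is a polynomial, positive and
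non-increasing on $[0,1]$.

For $a,b>0$, the Jacobi operator $L_{a,b}f=x(1-x)f''+(a-(a+b)x)f'$ generates a
Markov semigroup $P^{a,b}_t$ on $[0,1]$, which is reversible and ergodic for
$\Beta(a,b)$ \cite[Section 2.7]{BGL14}. It preserves the space of polynomials of
degree at most $d$, for every $d$. Differentiating the entropy in $t$ gives
\begin{equation}\label{eq:debruijn}
\ent_{\Beta(a,b)}[f]=\int_0^\infty I_{a,b}(P_t^{a,b}f)\,\dd t,\qquad
I_{a,b}(f)=\int x(1-x)\frac{f'^2}{f}\,\dd\Beta(a,b)\,.
\end{equation}
As $(L_{a,b}f)'=L_{a+1,b+1}f'-(a+b)f'$, we have
$(P_t^{a,b}f)'=e^{-(a+b)t}P_t^{a+1,b+1}f'$. So $P_t^{a,b}f$ is again a positive
non-increasing polynomial.

Next, $Kx^j=\frac{k}{k+j}x^j$ and $L_{a,b}x^j=j(j-1+a)x^{j-1}-j(j+n)x^j$ when
$a+b=n+1$. Hence $KL_{k,m+1}=L_{k+1,m}K$ on polynomials, and
$KP_t^{k,m+1}=P_t^{k+1,m}K$. By \eqref{eq:debruijn}, it is enough to prove that
every positive non-increasing polynomial $f$ satisfies
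\begin{displaymath}
I_{k+1,m}(Kf)\leq\frac{k}{k+1}\,\frac{m}{m+1}\,I_{k,m+1}(f)\,.
\end{displaymath}
We have $(Kf)'(w)=\esp[Rf'(wR)]$. By the Cauchy-Schwarz inequality, and then by
Chebyshev's inequality since $f$ is non-increasing,
\begin{displaymath}
(Kf)'(w)^2\leq\esp[Rf(wR)]\;\esp\Big[R\frac{f'^2}{f}(wR)\Big]
\leq\frac{k}{k+1}\,Kf(w)\;\esp\Big[R\frac{f'^2}{f}(wR)\Big].
\end{displaymath}
Multiplying by $w(1-w)/Kf(w)$ and integrating, we get
\begin{displaymath}
I_{k+1,m}(Kf)\leq\frac{k}{k+1}\,\esp\Big[(1-W)V\frac{f'^2}{f}(V)\Big].
\end{displaymath}
By \eqref{eq:beta}, $\esp[1-W\mid V]=\frac{m}{m+1}(1-V)$, which completes the
proof.
\end{proof}

The next elementary lemma is used twice.

\begin{lem}\textsf{(Symmetrization.)}\label{lem:sym}
If $X$ is integrable and $X'$ is an independent copy of $X$, then for all
$\lambda\in\mathbb{R}$,
\begin{displaymath}
\Lambda_X(\lambda)\leq\esp\,\tau\big(|\lambda|(X-X')_+\big)
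=\tfrac12\,\esp\,\tau\big(|\lambda|\,|X-X'|\big)\,.
\end{displaymath}
\end{lem}

\begin{proof}
As $X-X'$ is symmetric, we may assume $\lambda=1$ and $\esp X=0$. The function
$\chi(x)=\tau(x_+)-x_+^2/2$ is convex, and $\tau(x)\leq x^2/2+\chi(x)$. Using
$\log u\leq u-1$, then $\esp X^2=\esp(X-X')_+^2$ and Jensen's inequality,
\begin{displaymath}
\Lambda_X(1)\leq\esp\tau(X)\leq\tfrac12\esp(X-X')_+^2+\esp\chi(X-X')
=\esp\,\tau\big((X-X')_+\big)\,.\qedhere
\end{displaymath}
\end{proof}

We can now state the main result. We write $\Lambda_{\Delta_k\mid X_{(k+1)}}$ for
the function $\Lambda$ of the conditional distribution of $\Delta_k$ given
$X_{(k+1)}$. In particular the spacing is centered at its conditional mean.

\begin{thm}\textsf{(Sharp exponential Efron-Stein inequality.)}\label{thm:main}
Assume that $F$ has non-decreasing hazard rate and that $X_{(k)}$ and
$X_{(k+1)}$ are integrable. For all $1\leq k<n$ and $\lambda\geq0$,
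\begin{equation}\label{eq:main}
\Lambda_{X_{(k)}}(\lambda)\leq
C_{k,n}\,\esp\big[\Lambda_{\Delta_k\mid X_{(k+1)}}(\lambda)\big]\,.
\end{equation}
Moreover,
\begin{equation}\label{eq:main2}
\esp\big[\Lambda_{\Delta_k\mid X_{(k+1)}}(\lambda)\big]\leq
\min\Big\{\Lambda_{\Delta_k}(\lambda),\ \tfrac12\,\esp\,\tau(\lambda\Delta_k)\Big\}.
\end{equation}
\end{thm}

Since $\tau(x)\leq x(e^x-1)/2$ for $x\geq0$, the theorem implies \eqref{eq:BT}
with $k$ replaced by $C_{k,n}/2$, which is always smaller. The gain in the
constant is asymptotically a factor $2$ for intermediate order statistics and a
factor $4$ for the median, and it is unbounded as $k/n\to1$.

\begin{proof}
Let $Z=X_{(k)}$, $Y=Y_{k+1}$, $\xi=E_k/k$ and $D_y=g(y+\xi)-g(y)$. Conditioning on
$X_{(k+1)}$ amounts to conditioning on $Y$, and given $Y=y$ the spacing is
distributed as $D_y$.

We first prove $\Lambda_{g(Y_k)}(\lambda)\leq
C_{k,n}\esp[\Lambda_{D_y}(\lambda)|_{y=Y}]$ when $g$ is any concave
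non-decreasing function that is bounded above, with $g(Y_k)$ integrable. Fix
$s>0$. We claim that $\eta_s(y)=H(sD_y)$ is non-increasing in $y$. Let $y<y'$,
let $\pi$ be the distribution of $\xi$, and let $\mu$ and $\mu'$ be the
probability measures whose densities with respect to $\pi$ are proportional to
$e^{sg(y+\cdot)}$ and $e^{sg(y'+\cdot)}$. Then
\begin{displaymath}
\eta_s(y)=\int\log\frac{\dd\mu}{\dd\pi}\,\dd\mu
=\int\log\frac{\dd\mu}{\dd\mu'}\,\dd\mu
+\int\Big(\log\frac{\dd\mu'}{\dd\pi}\Big)\frac{\dd\mu}{\dd\mu'}\,\dd\mu'\,.
\end{displaymath}
The first term on the right is a relative entropy, so it is non-negative. The
function $\dd\mu'/\dd\pi$ is non-decreasing, and so is $\dd\mu/\dd\mu'$ because
$g$ is concave. By Chebyshev's inequality under $\mu'$, the second term is at
least $\eta_s(y')$. This proves the claim.

Apply Proposition~\ref{prp:entropy} to $f(x)=e^{sg(-\log x)}$. As
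$\esp[e^{sZ}\mid Y]$ is non-decreasing in $Y$, the claim and Chebyshev's
inequality give
\begin{displaymath}
\ent[e^{sZ}]\leq C_{k,n}\,\esp\big[\esp[e^{sZ}\mid Y]\,\eta_s(Y)\big]
\leq C_{k,n}\,\esp e^{sZ}\;\esp\eta_s(Y)\,.
\end{displaymath}
Thus $H(sZ)\leq C_{k,n}\esp\eta_s(Y)$. Integrating against
$\lambda\,\dd s/s^2$ and using \eqref{eq:herbst} on both sides yields the
announced inequality.

If $g$ is unbounded, apply this to $\min(g,M)$, and denote the corresponding
variables by $Z^M$, $D_y^M$ and $\Delta_k^M$. As $D_y^M\leq D_y$, we have
$\Lambda_{D_y^M}(\lambda)\leq\Lambda_{D_y}(\lambda)+\lambda\esp[D_y-D_y^M]$.
Hence
\begin{displaymath}
\Lambda_{Z^M}(\lambda)\leq
C_{k,n}\Big(\esp\big[\Lambda_{\Delta_k\mid X_{(k+1)}}(\lambda)\big]
+\lambda\esp[\Delta_k-\Delta_k^M]\Big),
\end{displaymath}
and \eqref{eq:main} follows by monotone convergence as $M\to\infty$.

The first bound in \eqref{eq:main2} is Jensen's inequality for the logarithm.
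For the second, let $\xi'$ be an independent copy of $\xi$. By concavity,
\begin{displaymath}
|g(y+\xi)-g(y+\xi')|\leq g(y+|\xi-\xi'|)-g(y)\,.
\end{displaymath}
Since $|\xi-\xi'|$ is distributed as $\xi$, Lemma~\ref{lem:sym} gives
$\Lambda_{D_y}(\lambda)\leq\frac12\esp\,\tau(\lambda D_y)$.
\end{proof}

\begin{rem}\label{rem:left}
If $-X_1$ has non-decreasing hazard rate, the theorem applied to
$-X_1,\ldots,-X_n$ gives
$\Lambda_{X_{(k)}}(-\lambda)\leq C_{k-1,n}\Lambda_{\Delta_{k-1}}(\lambda)$ for
$2\leq k\leq n$ and $\lambda\geq0$. Both tails are therefore covered for
log-concave densities, and in particular for Gaussian samples.
\end{rem}

The hazard rate bounds of \cite{BT12} also have an optimal form. Under
non-decreasing hazard rate, the first inequality below is stated in \cite{BT15}
with an extra factor $2$, together with the remark that no factor below $1$ is
possible. Let $\ell(u)=-\log(1-u)-u$ for $0\leq u<1$, and $\ell(u)=\infty$ for
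$u\geq1$.

\begin{prp}\textsf{(Hazard rate bounds.)}\label{prp:hazard}
Let $1\leq k\leq n$ and $\lambda\geq0$. If $F$ has non-decreasing hazard rate $h$
and $X_{(k)}$ is integrable, then
\begin{displaymath}
\var[X_{(k)}]\leq\sum_{i=k}^n\frac1{i^2}\,\esp\Big[\frac1{h(X_{(k)})^2}\Big],
\qquad
\Lambda_{X_{(k)}}(\lambda)\leq\sum_{i=k}^n\esp\,\ell\Big(\frac{\lambda}{i\,h(X_{(k)})}\Big).
\end{displaymath}
Both are equalities for exponential samples.
\end{prp}

\begin{proof}
The variable $Y_k$ is distributed as the sum of the points of a Poisson process
on $(0,\infty)$ with intensity $\nu(\dd x)=\sum_{i=k}^ne^{-ix}x^{-1}\dd x$. Let
$\psi(x)=1+(x-1)e^x$ and $\partial_xf(y)=f(y+x)-f(y)$. The Poincar\'e and modified
logarithmic Sobolev inequalities for Poisson processes \cite{Wu00} state that
\begin{align*}
\var[f(Y_k)]&\leq\esp\int(\partial_xf(Y_k))^2\,\nu(\dd x),\\
\ent[e^{f(Y_k)}]&\leq\esp\Big[e^{f(Y_k)}\int\psi(\partial_xf(Y_k))\,\nu(\dd x)\Big].
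\end{align*}
For $f=g$ or $f=\min(g,M)$, we have $0\leq\partial_xf\leq xg'$. The variance bound
follows at once. As $g'$ is non-increasing and $\psi$ increases on
$[0,\infty)$, Chebyshev's inequality gives
\begin{displaymath}
H\big(s\min(X_{(k)},M)\big)\leq\esp\int\psi\big(sxg'(Y_k)\big)\,\nu(\dd x)\,.
\end{displaymath}
Now use \eqref{eq:herbst}, the identities
$\lambda\int_0^\lambda\psi(sa)s^{-2}\dd s=\tau(\lambda a)$ and
$\int\tau(ax)\nu(\dd x)=\sum_{i=k}^n\ell(a/i)$ for $a\geq0$, and let
$M\to\infty$. The equality cases are read off Theorem~\ref{thm:renyi}.
\end{proof}

\section{Assessment of the constant and of the assumption}\label{sec:assessment}

\begin{prp}\label{prp:optimal}
For every $1\leq k<n$, the constant $C_{k,n}$ in \eqref{eq:main} is the smallest
possible. In the two weaker bounds obtained from \eqref{eq:main2}, it cannot be
replaced by $C_{k,n}-1$.
\end{prp}

\begin{proof}
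For a uniform sample, $X_{(k)}=1-V$. As $\lambda\to0$, the ratio of
$\Lambda_{X_{(k)}}(\lambda)$ to $\esp\Lambda_{\Delta_k\mid X_{(k+1)}}(\lambda)$
tends to $\var[V]/\esp\var[V\mid W]$. This equals $C_{k,n}$, because
\begin{displaymath}
\frac{\var\big[\esp[V\mid W]\big]}{\var[V]}
=\Big(\frac{k}{k+1}\Big)^2\frac{(k+1)m}{k(m+1)}=1-\frac1{C_{k,n}}\,.
\end{displaymath}
For an exponential sample, $\Lambda_{\Delta_k}(\lambda)$ and
$\frac12\esp\tau(\lambda\Delta_k)$ are both equivalent to $\lambda^2/(2k^2)$ as
$\lambda\to0$, while
\begin{equation}\label{eq:expvar}
k^2\var[X_{(k)}]=k^2\sum_{i=k}^n\frac1{i^2}\geq
k^2\Big(\frac1k-\frac1{n+1}\Big)>C_{k,n}-1\,.
\end{equation}
This proves the second assertion.
\end{proof}

One might hope that the hazard rate assumption is an artifact of the proof. The
next example shows that, without it, \eqref{eq:BT} and Theorem~\ref{thm:main}
cannot be rescued by any constant that grows sub-exponentially in $n$.

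\begin{prp}\textsf{(A counterexample.)}\label{prp:counter}
Let $X_1$ be $0$ with probability $2/3$ and standard exponential otherwise. Let
$n=2k$ and $\lambda=k-1$. Then, as $k\to\infty$,
\begin{displaymath}
\Lambda_{X_{(k)}}(\lambda)\geq k\log\tfrac43-O(\log k),
\qquad\text{while}\qquad
\esp\big[\lambda\Delta_k(e^{\lambda\Delta_k}-1)\big]\leq k^2\big(\tfrac89\big)^k.
\end{displaymath}
\end{prp}

The last quantity dominates $\esp\tau(\lambda\Delta_k)$, hence also
$\Lambda_{\Delta_k}(\lambda)$ and
$\esp\Lambda_{\Delta_k\mid X_{(k+1)}}(\lambda)$. The atom plays no role: for each
$k$, it can be spread uniformly over $[-\epsilon,0]$, which moves each order
statistic by at most $\epsilon$.

\begin{proof}
Here $g(y)=(y-\log3)_+$, so
\begin{displaymath}
\esp e^{\lambda X_{(k)}}\geq3^{-\lambda}\prod_{i=k}^{2k}\frac{i}{i-\lambda}
=3^{1-k}\binom{2k}{k-1}\geq\frac1{2k}\Big(\frac43\Big)^k.
\end{displaymath}
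The number $N$ of positive observations satisfies
$\proba\{N\geq k\}\leq2^{-k}\esp2^N=(8/9)^k$. If $N<k$, then $X_{(k)}=\Delta_k=0$.
Given $N=j\geq k$, the variable $X_{(k)}$ has mean $\sum_{i=k}^j1/i\leq2$, and
$k\Delta_k$ is standard exponential. Hence $\esp X_{(k)}\leq2(8/9)^k$, and
\begin{displaymath}
\esp\big[\lambda\Delta_ke^{\lambda\Delta_k}\big]
=\frac{\lambda k}{(k-\lambda)^2}\,\proba\{N\geq k\}\leq k^2(8/9)^k\,.\qedhere
\end{displaymath}
\end{proof}

\begin{rem}
The reflection of the smoothed example has non-decreasing hazard rate. So this
assumption on $F$ does not give the left-tail bound of Remark~\ref{rem:left}. A
left-tail bound is stated under it in \cite[(21)]{ZO21}. For $n=k=2$ it reads
$\Lambda_{X_{(2)}}(-\lambda)\leq\frac{\lambda^2}2\esp\Delta_1^2$, and it does not
hold as stated. Indeed, let $X_1$ be uniform on $[0,1]$ with probability
$\epsilon\leq1/3$, and distributed as $1+\epsilon E_1$ otherwise. The hazard rate
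is non-decreasing and at least $\epsilon$. For $\lambda=\epsilon^{-1/2}$, the
right-hand side is at most $1$, while the left-hand side is at least
$\log(\epsilon/2)+\lambda(1/2-2\epsilon)$, which is unbounded as $\epsilon\to0$.
\end{rem}

\section{Order statistics of arbitrary samples}\label{sec:arbitrary}

From now on $F$ is arbitrary, and it may have atoms. We start with the maximum,
for which \eqref{eq:BT} holds in a stronger, two-sided form.

\begin{prp}\textsf{(Maxima.)}\label{prp:max}
Let $X_1,\ldots,X_n$ be independent, not necessarily identically distributed,
with $X_{(1)}$ integrable. For all $\lambda\in\mathbb{R}$,
\begin{displaymath}
\Lambda_{X_{(1)}}(\lambda)\leq\esp\,\tau(|\lambda|\Delta_1)\,.
\end{displaymath}
\end{prp}

The constant $1$ is optimal: for Bernoulli variables with parameter
$\epsilon\to0$ and $\lambda>0$, both sides are equivalent to
$n\epsilon\,\tau(\lambda)$.

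\begin{proof}
Let $Z'$ be an independent copy of $X_{(1)}$. The variable
$M_i=\max_{j\neq i}X_j$ is independent of $X_i$ and stochastically smaller than
$Z'$. For $t\geq0$, the events $\{X_i-M_i>t\}$ are disjoint and their union is
$\{\Delta_1>t\}$. Therefore
\begin{displaymath}
\proba\{X_{(1)}-Z'>t\}\leq\sum_i\proba\{X_i-Z'>t\}
\leq\sum_i\proba\{X_i-M_i>t\}=\proba\{\Delta_1>t\}\,,
\end{displaymath}
and Lemma~\ref{lem:sym} applies.
\end{proof}

For general ranks, Proposition~\ref{prp:counter} rules out an inequality of this
form with a polynomial constant. The Bernstein inequality that one wants to draw
from \eqref{eq:BT} is nevertheless true, on both tails.

\begin{thm}\textsf{(Distribution-free moment and tail bounds.)}\label{thm:moments}
Let $1\leq k<n$, $v=(k-1)(n-k)/n$ and $p\geq1$. If $\Delta_k\in L^p$, then
$X_{(k)}\in L^p$ and
\begin{equation}\label{eq:moments}
\|X_{(k)}-\esp X_{(k)}\|_p\leq\Big(11+7\sqrt{v/p}\Big)\,\|\Delta_k\|_p\,.
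\end{equation}
For every $n$, $k$ and $p$, a factor that is valid in \eqref{eq:moments} for all
$F$ must be at least $\max\{1,\frac18\sqrt{v/p}\}$. Moreover, if $\delta>0$ and
$\esp e^{\Delta_k/\delta}<\infty$, then for all $t\geq1$,
\begin{equation}\label{eq:bernstein}
\proba\Big\{|X_{(k)}-\esp X_{(k)}|>\delta\big(7\sqrt{vt}+11t\big)\Big\}
\leq e^{-t}\,\esp e^{\Delta_k/\delta}\,.
\end{equation}
\end{thm}

The numbers $7$ and $11$ are not optimized. The idea of the proof is that, on a
suitable scale, the spacing is an increment over an exponentially distributed
length. This length exceeds $p$ with probability $e^{-p}$, which only costs a
factor $e$ in $L^p$. It remains to combine increments of length $p$, and we do so
with a Hardy inequality.

By \eqref{eq:beta}, if $S=-m\log(1-V)$, then $-m\log(1-W)=S+E$, where $E$ is
standard exponential and independent of $S$. With the non-decreasing function
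$q(s)=-F^\leftarrow(e^{-s/m})$, we have
\begin{equation}\label{eq:S}
X_{(k)}=-q(S),\qquad\Delta_k=q(S+E)-q(S)\,.
\end{equation}

\begin{lem}\label{lem:hardy}
Let $s_0=m\log\frac{n}{m+1}$. For every Lipschitz function $G$ on $[0,\infty)$
and every $p\geq1$,
\begin{displaymath}
\|G(S)-G(s_0)\|_p\leq\Big(p+\sqrt{\pi vp/2}\Big)\,\|G'(S)\|_p\,.
\end{displaymath}
\end{lem}

\begin{proof}
The density $\rho$ of $S$ is proportional to $(1-e^{-s/m})^{k-1}e^{-(m+1)s/m}$ on
$(0,\infty)$, and it vanishes elsewhere. The function
\begin{displaymath}
\theta(s)=-(\log\rho)'(s)=\frac{m+1}{m}-\frac{k-1}{m(e^{s/m}-1)}
\end{displaymath}
is non-decreasing and concave. For $u>0$, the inequality $e^{u/m}\geq1+u/m$ gives
$e^{(s_0+u)/m}-1\geq\frac{n(v+u)}{m(m+1)}$, hence $\theta(s_0+u)\geq u/(v+u)$. If
$k\geq2$, then $\theta(s_0)=0$ and $\theta'(s_0)=\frac{m+1}{mv}$, so concavity
gives $-\theta(s_0-u)\geq u/v\geq u/(v+u)$ for $0<u<s_0$. If $k=1$, then $s_0=0$.
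Setting $J(u)=\int_0^u\frac{w}{v+w}\,\dd w$, we obtain in all cases
\begin{displaymath}
\rho(x+u)\leq e^{-J(u)}\rho(x)\ \text{ for }x>s_0,\qquad
\rho(x-u)\leq e^{-J(u)}\rho(x)\ \text{ for }x<s_0\,.
\end{displaymath}
For $s>s_0$, write $G(s)-G(s_0)=\int_0^\infty G'(s-u)\mathbf 1_{\{s-u>s_0\}}\dd u$.
By Minkowski's integral inequality,
\begin{align*}
\Big(\int_{s_0}^\infty|G-G(s_0)|^p\rho\Big)^{1/p}
&\leq\int_0^\infty\Big(\int_{s_0}^\infty|G'(x)|^p\rho(x+u)\,\dd x\Big)^{1/p}\dd u\\
&\leq\int_0^\infty e^{-J(u)/p}\,\dd u\;\Big(\int_{s_0}^\infty|G'|^p\rho\Big)^{1/p}.
\end{align*}
The same bound holds on $(0,s_0)$, and we add the $p^{\text{th}}$ powers.

It remains to bound $\int_0^\infty e^{-J(u)/p}\dd u=\esp J^{-1}(pE)$. The function
$u(t)=t+\sqrt{2vt}$ satisfies $uu'\geq v+u$, so $J(u(t))\geq t$. Hence
$\esp J^{-1}(pE)\leq\esp u(pE)=p+\sqrt{\pi vp/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
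Let $Z=X_{(k)}$ and let $Z'$ be an independent copy of $Z$. By Jensen's
inequality, it is enough to bound $\|Z-Z'\|_p$. Clipping the sample to $[-M,M]$
decreases $\Delta_k$, and the clipped version of $|Z-Z'|$ increases to $|Z-Z'|$
as $M\to\infty$. We may therefore assume that $q$ is bounded.

Let $d(s)=q(s+p)-q(s)$. By \eqref{eq:S}, $\Delta_k\geq d(S)\mathbf 1_{\{E\geq p\}}$,
so $\|d(S)\|_p\leq e\|\Delta_k\|_p$. The function $G(s)=\frac1p\int_s^{s+p}q$ is
Lipschitz, with $G'=d/p$ almost everywhere and $0\leq G-q\leq d$. By
Lemma~\ref{lem:hardy},
\begin{displaymath}
\|Z-Z'\|_p\leq2\|q(S)-G(s_0)\|_p\leq2\Big(2+\sqrt{\tfrac{\pi v}{2p}}\Big)\|d(S)\|_p\,.
\end{displaymath}
As $4e<11$ and $e\sqrt{2\pi}<7$, this proves \eqref{eq:moments}. For
\eqref{eq:bernstein}, take $p=t$ and use Markov's inequality. The probability is
at most $\esp\Delta_k^t/(\delta t)^t$, and $(x/t)^t\leq e^{x-t}$ for $x\geq0$.

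We turn to the lower bounds. For a Bernoulli sample with parameter
$\epsilon\to0$, both $\proba\{Z=1\}$ and $\proba\{\Delta_k=1\}$ are equivalent to
$\binom nk\epsilon^k$. So the factor is at least $1$.

Next take $q(s)=s$, so that $\|\Delta_k\|_p=\Gamma(p+1)^{1/p}\leq p$. The variable
$S$ is distributed as $\sum_{i=m+1}^nmE_i/i$. Its variance $\sigma^2$ is at least
$\frac{m^2k}{(m+1)(n+1)}\geq v/2$. All its cumulants are positive, so
$\bar S=S-\esp S$ satisfies
\begin{displaymath}
\esp\bar S^{2j}\geq(2j-1)!!\,\sigma^{2j}\geq(j/e)^j\sigma^{2j}\qquad(j\geq1).
\end{displaymath}
For $p\geq2$, choosing $j=\lfloor p/2\rfloor\geq p/4$ gives
$\|\bar S\|_p\geq\sigma\sqrt{p/(4e)}$. For $p<2$, H\"older's inequality and
$\esp\bar S^4\leq9\sigma^4$ give
$\|\bar S\|_p\geq\sigma^3/\|\bar S\|_4^2\geq\sigma/3$. In both cases
$\|\bar S\|_p\geq\sigma\sqrt p/5\geq\sqrt{vp}/8$.
\end{proof}

For $p=2$, the leading constant can be identified.

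\begin{thm}\textsf{(Distribution-free variance bound.)}\label{thm:variance}
For every $F$ and $1\leq k<n$,
\begin{displaymath}
\var[X_{(k)}]\leq\Big(1+\frac{k(n-k)}{2(n+1)}\Big)\,\esp\Delta_k^2\,.
\end{displaymath}
For exponential samples, $\var[X_{(k)}]>\frac{k(n-k)}{2(n+1)}\,\esp\Delta_k^2$.
\end{thm}

The second assertion is \eqref{eq:expvar}, and the first is proved in the
appendix. The constant is smaller than the Efron-Stein constant $k$ for every
$k\geq2$. For $k=1$, the Efron-Stein constant is optimal, by the Bernoulli
example above.

\begin{rem}
Two finer questions are not settled here. We do not know exactly for which ranks
\eqref{eq:BT} holds for all $F$: it does for $k=1$, and it does not for the
median of large samples. Also, the best constants in
Theorem~\ref{thm:variance} and in the two weaker bounds drawn from
\eqref{eq:main2} are only determined to within one unit.
\end{rem}

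\appendix

\section{Proof of Theorem \ref{thm:variance}}

By clipping, as in the proof of Theorem~\ref{thm:moments}, we may assume that
$f(x)=F^\leftarrow(1-x)$ is bounded. Let $c=1+\frac{km}{2(n+1)}$, and let
\begin{displaymath}
G(w)=Kf(w)=kw^{-k}\int_0^wf(x)x^{k-1}\,\dd x,\qquad u=G-f\,.
\end{displaymath}
Then $\esp[\Delta_k\mid W]=u(W)$, and $u(w)=-wG'(w)/k$ almost everywhere. The
function $w^k\big(K(f^2)-G^2\big)$ vanishes at $0$, and its derivative is
\begin{displaymath}
kw^{k-1}\big(f^2-G^2+2G(G-f)\big)=kw^{k-1}u^2\,.
\end{displaymath}
Hence $K(f^2)-G^2=K(u^2)$, that is, $\var[X_{(k)}\mid W]=\esp[u(V)^2\mid W]$. It
follows that
\begin{displaymath}
\var[X_{(k)}]=\esp u(V)^2+\var[G(W)],\qquad
\esp\Delta_k^2=\esp u(V)^2+\esp u(W)^2\,.
\end{displaymath}
If $\beta$ is the density of $W$, the density of $V$ is
$\frac km\frac{1-w}{w}\beta(w)$. The theorem is thus equivalent to the weighted
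Poincar\'e inequality
\begin{equation}\label{eq:goal}
\var[G(W)]\leq
\esp\Big[G'(W)^2\,W\Big(\frac{c}{k^2}W+\frac{c-1}{km}(1-W)\Big)\Big].
\end{equation}

We use the test function method of Chen and Wang \cite{CW97}. Let $\varphi$ be
smooth on $(0,1)$, with $\varphi'>0$ and $\esp\varphi(W)=0$. For $x<y$, the
Cauchy-Schwarz inequality gives
$(G(y)-G(x))^2\leq(\varphi(y)-\varphi(x))\int_x^yG'^2/\varphi'$. Integrating
against $\beta(x)\beta(y)$ over $x<y$, we get
\begin{displaymath}
\var[G(W)]\leq\int_0^1\frac{G'(w)^2}{\varphi'(w)}
\Big(\int_w^1\varphi\beta\Big)\dd w\,.
\end{displaymath}
Let $a=\frac{n+1}{2(m+1)}=\frac12+\frac{k}{2(m+1)}$, which is less than $k+1$, and
choose
\begin{displaymath}
\varphi(w)=(n+1-a)w^{1-a}-(k+1-a)w^{-a}\,.
\end{displaymath}
Differentiation shows that $\int_w^1\varphi\beta=w^{1-a}(1-w)\beta(w)$. This tends
to $0$ as $w\to0$, so $\varphi(W)$ is centered. Moreover,
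\begin{displaymath}
\varphi'(w)=w^{-a-1}\big(A(1-w)+Bw\big)>0,\qquad A=a(k+1-a),\quad B=\frac{n+1}{2}\,.
\end{displaymath}
Therefore
\begin{displaymath}
\var[G(W)]\leq\esp\Big[G'(W)^2\,\frac{W^2(1-W)}{A(1-W)+BW}\Big].
\end{displaymath}
By the Cauchy-Schwarz inequality,
\begin{displaymath}
\big(A(1-w)+Bw\big)\Big(\frac{c}{k^2}w+\frac{c-1}{km}(1-w)\Big)
\geq w(1-w)\bigg(\frac{\sqrt{Ac}}{k}+\sqrt{\frac{B(c-1)}{km}}\bigg)^2.
\end{displaymath}
So \eqref{eq:goal} holds as soon as the last bracket is at least $1$. Its second
term equals $1/2$. Its first term is at least $1/2$, because
\begin{displaymath}
Ac=(k+1-a)\cdot ac\geq\frac{k(2m+1)}{2(m+1)}\cdot\frac{k(m+2)}{4(m+1)}
\geq\frac{k^2}{4}\,.
\end{displaymath}
This completes the proof. \qed

\end{document}
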